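\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kproj}{\mathcal{K}(\Lambda\text{-}\mathbf{proj})}
\newcommand{\KProj}{\mathcal{K}(\Lambda\text{-}\mathbf{Proj})}

\title[Strings and bands over local rings]{A short proof of the classification of complexes\\ for gentle algebras over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
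\subjclass[2020]{16D70 (primary), 16G20, 16E35 (secondary)}

\begin{document}

\begin{abstract}
We consider gentle algebras over a noetherian local ground ring. A short and self-contained proof is given of the theorem of Bennett-Tennenhaus that unbounded complexes of finitely generated projective modules are, up to homotopy, direct sums of indecomposable \emph{string} and \emph{band} complexes. The isomorphism criterion and the uniqueness of the decomposition are also proved. The ground ring need not be complete. The original definition of a band complex requires a correction, which we make.
\end{abstract}

\maketitle

\section{Introduction.}\label{s:intro}

Gentle algebras over a field go back to Assem and Skowro\'nski \cite{AS}. Bekkert and Merklen \cite{BM} showed that the indecomposable objects of their bounded derived categories are string and band complexes, by reducing to a matrix problem of Bondarenko \cite{Bon}. Burban and Drozd \cite{BD04,BD17} treated nodal orders and unbounded complexes by passing to a hereditary overring, and then appealing to the classification of representations of bunches of chains. Haiden, Katzarkov and Kontsevich \cite[\S4]{HKK} solved a closely related problem, on filtered vector spaces with identified graded pieces, for use in Fukaya categories. Versions in Khovanov and Floer homology are proved by algorithms that slide arrows along curves \cite{KWZ,Pop}.

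Bennett-Tennenhaus \cite{Ben} replaced the field by a complete noetherian local ring $(R,\m,k)$. His \emph{complete gentle algebras} $\Lambda$ include $k[[x,y]]/(xy)$ and rings of mixed characteristic. He classified the objects of the unbounded homotopy category $\Kproj$ of finitely generated projective modules, viewed inside the homotopy category $\KProj$ of all projective modules. In this article we give a short proof of his classification. It applies to the \emph{quasi-bounded gentle algebras} of \cite{Ben}, which have the same definition except that $R$ need not be complete.

The complexes are indexed by \emph{words} $C$, which are defined in \S\ref{s:words}. A word records a homotopy word of \cite{Ben} together with a cohomological shift, so our classes of complexes are closed under shifts. A word has translates $C[t]$ and an inverse $C^{-1}$. Let $R_C=R[T,T^{-1}]$ if $C$ is periodic and $R_C=R$ otherwise, and let $k_C=k\otimes_RR_C$. A \emph{coefficient module} for $C$ is an $R_C$-module $U$ which is free over $R$, of any rank. It defines a complex $P(C,U)$ and a $k_C$-module $\bar U=k\otimes_RU$. We write $\iota$ for the twist exchanging $T$ and $T^{-1}$, which is the identity in the aperiodic case. A \emph{string complex} is a complex $P(C)=P(C,R)$ with $C$ aperiodic. A \emph{band complex} is a complex $P(C,U)$ with $C$ periodic and $\bar U$ indecomposable.

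\begin{theorem}\label{t:1}
Let $\Lambda$ be a quasi-bounded gentle algebra, for instance a complete gentle algebra.
\begin{enumerate}
\item Any object of $\Kproj$ is isomorphic to a direct sum, possibly infinite, of string and band complexes.
\item All string and band complexes are indecomposable in $\KProj$, whether or not their terms are finitely generated.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:2}
Let $U$ and $U'$ be non-zero coefficient modules for words $C$ and $C'$. Then $P(C,U)\simeq P(C',U')$ in $\KProj$ if and only if, for some $t\in\ZZ$,
\begin{enumerate}
\item $C'=C[t]$ and $\bar U\simeq\bar U'$; or
\item $C'=C^{-1}[t]$ and $\bar U\simeq\iota\bar U'$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:3}
In any two decompositions of an object of $\Kproj$ into string and band complexes, the summands can be matched bijectively so that matched summands are isomorphic.
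\end{theorem}

These are Theorems 1.1--1.3 of \cite{Ben}, with one necessary correction. There a band complex is only required to have $U$ indecomposable. With that definition Theorems \ref{t:1}(ii) and \ref{t:3} are false, as Example \ref{e:counter} shows. We require $\bar U$ to be indecomposable, and Remark \ref{r:sharp} shows that this is exactly the condition for $P(C,U)$ to be indecomposable. It implies that $U$ is indecomposable, so Theorem \ref{t:1}(i) contains the original statement. The two definitions agree when $R$ is a field.

Like \cite{Ben}, we use functorial filtrations. This method is due to Gel'fand and Ponomarev \cite{GP}, and was developed by Ringel \cite{Rin}, Butler and Ringel \cite{BR} and Crawley-Boevey \cite{CB}. The ordering of words, the refined functors and the covering argument below come from these sources. Three changes account for the brevity of the proof.

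First, our linear relations live on the vector space $M/\operatorname{rad}M$ rather than on the complex $M$. Hence there is no need for relations over $R$, their reductions, or linear compactness. We return to $M$ by a fibre product, which is the idea behind the triples of Burban and Drozd, although we construct no overring. The filtrations which appear are those underlying \cite{BD17,HKK}.

Second, we define the refined functor of a word from the space of all solutions along the word. It is then visibly independent of a base point, and it carries the action of $T$ from the start. Finite words are padded so that all words are doubly infinite.

Third, solutions which vanish near one end form a vector space over a field of Laurent series, and so they form an injective $k[T,T^{-1}]$-module. This observation replaces the splitting lemma for linear relations (see \cite[Lemma 4.6]{CB}, \cite{BC} and \cite[\S5]{Ben}). We do not know of an earlier use of it for this purpose.

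No classification theorem for matrix problems and no result of \cite{Ben} is used. In \S\ref{s:rings} and \S\ref{s:words} we define the rings and the complexes. In \S\ref{s:relations} and \S\ref{s:functors} we construct the filtrations and the refined functors. In \S\ref{s:eval} we evaluate them on string and band complexes, in \S\ref{s:lift} we lift solutions to chain maps, and in \S\ref{s:proofs} we prove the theorems.

\section{Gentle algebras over local rings.}\label{s:rings}

\begin{assumption}\label{a:ring}
Throughout, $(R,\m,k)$ is a commutative noetherian local ring, $Q$ is a finite quiver, and $\mathcal J$ is an ideal of $RQ$ generated by paths of length $2$. Paths are composed from right to left, and modules are left modules. We assume that $(Q,\mathcal J)$ is \emph{gentle}, which means the following. Each vertex is the head of at most two arrows and the tail of at most two arrows. For each arrow $b$, among the arrows $a$ whose tail is the head of $b$, at most one has $ab\in\mathcal J$ and at most one has $ab\notin\mathcal J$. The same holds with all arrows reversed.

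We fix a \emph{quasi-bounded gentle algebra} \cite[\S2]{Ben}. This is a quotient $\Lambda$ of $RQ/\mathcal J$, with Jacobson radical $\rr$, such that:
\begin{enumerate}
\item every path outside $\mathcal J$, including each trivial path $e_v$, is non-zero in $\Lambda$;
\item the ideal $\rr$ is generated by the arrows, and $\rr^N\subseteq\m\Lambda\subseteq\rr$ for some $N$;
\item $a\Lambda$ and $\Lambda a$ are finitely generated over $R$ for each arrow $a$; and
\item $a\Lambda\cap a'\Lambda=0=\Lambda a\cap\Lambda a'$ for distinct arrows $a$ and $a'$.
\end{enumerate}
\end{assumption}

Let $\mathbf P$ be the set of non-trivial paths outside $\mathcal J$. For $n\geq1$ the ideal $\rr^n$ is the $R$-span of the paths in $\mathbf P$ of length at least $n$. The ring $\Lambda$ is finitely generated over $R$, and $\Lambda/\rr=\prod_vke_v$.

We use three standard facts. Let $H$ be a submodule of a finitely generated $R$-module $X$. Then $H=\bigcap_s(H+\m^sX)$ (Krull), and $H\cap\m^sX\subseteq\m H$ for large $s$ (Artin--Rees). A map between finitely generated projective $\Lambda$-modules which is injective, or bijective, modulo $\rr$ is split injective, or bijective, respectively (Nakayama).

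\begin{notation}
Give each vertex two \emph{sides} $x$ and $\bar x$. Attach the head and the tail of each arrow to a side of the relevant vertex, in such a way that each side receives at most one head and at most one tail, and
\[
ab\notin\mathcal J\iff\text{the tail side of $a$ is the head side of $b$}
\]
for composable arrows $a,b$. To do this at a vertex $v$ with an incoming arrow $b$, put $b$ at $x$ and any other incoming arrow at $\bar x$, and put an outgoing arrow $a$ at $x$ if and only if $ab\notin\mathcal J$. Gentleness gives the required properties. If $v$ has no incoming arrow, put the outgoing arrows at different sides.

Thus $\mathbf P$ is the set of non-trivial paths $\gamma\colon y\to x$ in a quiver whose vertices are the sides. A path in $\mathbf P$ is determined by its length $|\gamma|$ together with either of its ends. Let $a_x$ be the arrow ending at $x$, with $a_x=0$ if there is none. Let $\rr_y$ be the $R$-span of the paths in $\mathbf P$ starting at $y$, and ${}_x\rr_y$ the $R$-span of those from $y$ to $x$.
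\end{notation}

By Assumption \ref{a:ring}(iv),
\begin{equation}\label{q:rad}
\rr=\bigoplus_xa_x\Lambda=\bigoplus_y\rr_y=\bigoplus_{x,y}{}_x\rr_y,
\qquad\text{and clearly}\qquad \rr_y\,a_{\bar y}=0.
\end{equation}
The projections onto these summands send each path to itself or to $0$, so they preserve each $\rr^n$. It follows that
\begin{equation}\label{q:lead}
\gamma\notin\rr^{|\gamma|+1}\qquad(\gamma\in\mathbf P).
\end{equation}
Indeed, if $\gamma$ ends at $x$ and lies in $\rr^{|\gamma|+1}$, then projecting to $a_x\Lambda$ gives $\gamma\in\gamma\rr$, and so $\gamma=0$.

For a projective module $M$ and a side $x$ of $v$, let $M(x)=e_vM/a_{\bar x}M$. For $m$ in $e_vM$ or in $M(x)$, write $\bar m$ for its class in $e_vM/e_v\rr M$.

\begin{lemma}\label{l:fibre}
Let $M$ be a projective $\Lambda$-module and $x$ a side of $v$.
\begin{enumerate}
\item The map $e_vM\to M(x)\oplus M(\bar x)$ is injective, with image $\{(m,m')\mid\bar m=\bar m'\}$.
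\item A path $\gamma\colon y\to x$ in $\mathbf P$ induces an injection $M(y)\to M(x)$, and $\gamma M$ maps to zero in $M(\bar x)$.
\item An element $m\in M(x)$ has $\bar m=0$ if and only if $m\in a_xM(y)$, where $y$ is the tail side of $a_x$. If $a_x=0$ this is to be read as $m=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{q:rad} we have $e_v\rr M=a_xM\oplus a_{\bar x}M$ and $\gamma a_{\bar y}=0$. This gives everything except the injectivity in (ii). For this we may assume that $\gamma$ is an arrow $a$ and, by taking sums and summands, that $M=\Lambda$. Let $w$ be the vertex of $y$ and let $m\in e_w\Lambda\setminus a_{\bar y}\Lambda$. As $a\Lambda\cap a_{\bar x}\Lambda=0$, it suffices to show $am\neq0$.

By Krull's theorem there is a largest $n\geq0$ with $m\in a_{\bar y}\Lambda+e_w\rr^n$. Then $m\equiv\beta(c+\lambda)$ modulo $a_{\bar y}\Lambda$, where $\beta$ is the path of length $n$ ending at $y$ (so $\beta=e_w$ if $n=0$), $c\in R$ and $\lambda\in\rr$. Maximality gives $c\notin\m$, so $c+\lambda$ is a unit. Since $a\beta\in\mathbf P$, we get $am=a\beta(c+\lambda)\neq0$.
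\end{proof}

A complex $M$ of projective modules is \emph{minimal} if $dM\subseteq\rr M$. The next lemma is well known.

\begin{lemma}\label{l:minimal}
Any object $M$ of $\Kproj$ is isomorphic to a minimal complex with finitely generated terms.
\end{lemma}

\begin{proof}
In each $M^n/\rr M^n$ choose a complement to the kernel of the induced differential. Write it as $A^n/\rr A^n$, with $A^n$ a finite direct sum of modules $\Lambda e_v$, and lift the inclusion to $g\colon A^n\to M^n$. The maps $(g,dg)$ define a chain map to $M$ from the contractible complex with terms $A^n\oplus A^{n-1}$. It is injective modulo $\rr$, and hence split in each degree. Its cokernel is therefore a complex of finitely generated projectives homotopy equivalent to $M$, and it is minimal by the choice of $A^n$.
\end{proof}

\section{Words and their complexes.}\label{s:words}

\begin{definition}
We define a graph in which each node has two \emph{ports} and each edge joins two ports. The \emph{main nodes} are the pairs $(v,n)$ with $v$ a vertex and $n\in\ZZ$. The ports of $(v,n)$ are the pairs $(x,n)$ with $x$ a side of $v$. For each $\gamma\colon y\to x$ in $\mathbf P$ and each $n$, an edge joins $(x,n)$ to $(y,n+1)$. In addition, at each port $(x,n)$ we attach a \emph{whisker}. This is an infinite half-line of new nodes, each having exactly one edge at each of its two ports.

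A \emph{letter} is an edge with a direction. The edge of $\gamma$ gives the \emph{direct} letter $\gamma$, leaving $(x,n)$, and the \emph{inverse} letter $\gamma^{-1}$, leaving $(y,n+1)$. The letter from a main node into a whisker is called a \emph{stop}, and is written $o$.

A \emph{walk} is a sequence of letters $\ell_i$, from nodes $\nu_{i-1}$ to nodes $\nu_i$, in which $\ell_i$ arrives at one port of $\nu_i$ and $\ell_{i+1}$ leaves by the other. A \emph{ray} is a walk $(\ell_i)_{i\geq1}$, and a \emph{word} is a walk $C=(\ell_i)_{i\in\ZZ}$. Let $C[t]=(\ell_{i+t})_i$ and $C^{-1}=(\ell_{1-i}^{-1})_i$. The words $C^{\pm1}[t]$ are said to be \emph{equivalent} to $C$. We call $C$ \emph{periodic} if $C[p]=C$ for some $p>0$, and the least such $p$ is its \emph{period}.
\end{definition}

A walk which enters a whisker never returns. So the positions $i$ of a word $C$ at which $\nu_i=(v_i,n_i)$ is a main node form a non-empty interval $I_C$, and $I_C=\ZZ$ if $C$ is periodic. A \emph{slot} of $C$ is a pair $(i,x)$ with $i\in I_C$ and $x$ a side of $v_i$. Each slot lies on exactly one of the two edges of $C$ at position $i$. \emph{When we list positions, slots or edges of a periodic word, we take one from each class modulo the period.}

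Fix a main node $\nu$ and an order on its two ports. Following $C$ in both directions from a position $i$ with $\nu_i=\nu$ gives a pair of rays $(E_i,D_i)$, leaving by the first and second port respectively.

\begin{lemma}\label{l:pairs}
Let $C$ run through representatives of the equivalence classes of words, and let $i$ run through the positions of $C$ at $\nu$. Then $(E_i,D_i)$ runs exactly once through the pairs of rays leaving the two ports of $\nu$.
\end{lemma}

\begin{proof}
Any such pair joins up to a word. Two pointed words give the same pair exactly when a translation or reflection of $\ZZ$ carries one to the other. It remains to note that no reflection carries a word to itself. It cannot fix a position, since the two edges there use different ports. It cannot exchange two adjacent positions, since every edge joins different nodes.
\end{proof}

\begin{definition}
For a word $C$ let $P(C)$ have one summand $\Lambda e_{v_i}b_i$, in degree $n_i$, for every integer $i\in I_C$. Put
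\[
db_i=\sum\gamma\,b_j,
\]
summed over those $j=i\pm1$ for which the letter from position $i$ to position $j$ is a direct letter $\gamma$. Since consecutive edges use opposite sides, $d^2=0$. If $C$ has period $p$, let $T$ act by $b_iT=b_{i-p}$. For a coefficient module $U$ define
\[
P(C,U)=P(C)\otimes_{R_C}U=\bigoplus_i\Lambda e_{v_i}b_i\otimes_RU,
\]
where $i$ runs through the positions in $I_C$. This is a minimal complex. Reindexing gives
\begin{equation}\label{q:reindex}
P(C[t],U)\simeq P(C,U),\qquad P(C^{-1},U)\simeq P(C,\iota U).
\end{equation}
\end{definition}

\begin{remark}
To recover the notation of \cite[\S3]{Ben}, delete the whiskers, write $d_{\mathrm l(\gamma)}^{-1}\gamma$ for a direct letter, and write $\gamma^{-1}d_{\mathrm l(\gamma)}$ for an inverse letter. The four adjacency rules for homotopy words say precisely that consecutive edges use opposite sides. The shift $P(C)[n]$ of \cite{Ben} corresponds to the word with degrees $n_i=\mu_C(i)-n$. The conditions on words and shifts in \cite[Theorem 1.2]{Ben} then say that the corresponding words are equivalent.
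\end{remark}

\begin{example}\label{e:counter}
Let $\Lambda=k[[\alpha,\beta]]/(\alpha\beta)$ and $R=k[[t]]$, with $t$ acting as $\alpha+\beta$. Let $C$ be a word of period $2$ with letters $\alpha$ and $\beta^{-1}$. Let $U=R^2$ with $T=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. Then $U$ is indecomposable, because $T-1$ is non-zero and nilpotent, but would vanish on any summand of rank one. However $P(C,U)$ is the complex $\Lambda^2\to\Lambda^2$ with differential
\[
\alpha+\beta T=(\alpha+\beta)\begin{pmatrix}1&\beta\\0&1\end{pmatrix}.
\]
So it is a direct sum of two copies of the band complex $\alpha+\beta\colon\Lambda\to\Lambda$.
\end{example}

\begin{lemma}\label{l:radical}
Let $P=P(C,U)$. Then $\rr P=\bigoplus\rr_xb_i\otimes_RU$, summed over the slots $(i,x)$. Moreover $\rr P$ is a direct sum of bounded complexes of finitely generated $\Lambda$-modules.
\end{lemma}

\begin{proof}
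The first claim follows from \eqref{q:rad}. Let $\lambda\in\rr_x$. As $\lambda a_{\bar x}=0$, we have $d(\lambda b_i)=\lambda\gamma b_j$ if a direct letter $\gamma$ leads from $(i,x)$ to a slot $(j,y)$, and $d(\lambda b_i)=0$ otherwise. So grouping the slots by edges decomposes $\rr P$ into complexes $(\rr_x\to\rr_y)\otimes_RU$ and $\rr_x\otimes_RU$. Finally, $U$ is free over $R$.
\end{proof}

\section{Linear relations on the top of a complex.}\label{s:relations}

\begin{assumption}
In \S\ref{s:relations} and \S\ref{s:functors} we fix a minimal complex $M$ of projective modules. We say $M$ has \emph{finite type} if its terms are finitely generated.
\end{assumption}

\begin{definition}
We attach a $k$-vector space $V_\nu$ to each node, and a linear relation $\rho_\ell\subseteq V_\nu\oplus V_{\nu'}$ to each letter $\ell$ from $\nu$ to $\nu'$. Reversing a letter transposes its relation. We write
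\[
\ell^+=\{w\mid(w,w')\in\rho_\ell\text{ for some }w'\},\qquad \ell^-=\{w\mid(w,0)\in\rho_\ell\}.
\]
For a main node let $V_{(v,n)}=e_vM^n/e_v\rr M^n$. For the direct letter $\gamma$ from $(x,n)$ to $(y,n+1)$ let
\[
\rho_\gamma=\{(\bar m,\bar m')\mid m\in M^n(x),\ m'\in M^{n+1}(y),\ dm=\gamma m'\}.
\]
By Lemma \ref{l:fibre}(ii),
\begin{equation}\label{q:cycle}
dm=\gamma m'\quad\text{implies}\quad dm'=0.
\end{equation}
At a port $(x,n)$ let $Z=\{\bar m\mid m\in M^n(x),\ dm=0\}$, and let $B$ be the sum of the spaces $\ell^+$ over the inverse letters $\ell$ leaving this port. Then $B\subseteq Z$ by \eqref{q:cycle}. Give each node of the whisker at $(x,n)$ the space $Z/B$. Let $\rho_o$ be the graph of $Z\to Z/B$, and give the other edges of the whisker the identity relation. Thus $o^+=Z$ and $o^-=B$.

Let $\beta_r$ and $\gamma_r$ be the paths of length $r$ starting and ending at $x$, respectively, when these exist. Order the letters leaving $(x,n)$ by
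\[
\beta_1^{-1}<\beta_2^{-1}<\dots<o<\dots<\gamma_2<\gamma_1.
\]
\end{definition}

\begin{lemma}\label{l:letters}
Consider the letters leaving a fixed port of a node $\nu$.
\begin{enumerate}
\item If $\ell<\ell'$ then $\ell^+\subseteq\ell'^{\,-}$.
\item If $M$ has finite type, then any non-empty subset of $V_\nu\setminus\{0\}$ meets $\ell^+$ but not $\ell^-$, for some $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a port of a whisker node there is just one letter, and it has $\ell^-=0$ and $\ell^+=V_\nu$. So consider a port $(x,n)$, and put $\gamma_r^+=Z$ if $\gamma_r$ does not exist. We claim that
\[
(\beta_1^{-1})^-=0,\qquad(\beta_{r+1}^{-1})^-=(\beta_r^{-1})^+,\qquad\gamma_r^-=\gamma_{r+1}^+,\qquad\gamma_1^+=V_\nu .
\]
The last two equalities follow from Lemma \ref{l:fibre}(iii) and the minimality of $M$. For the first two, write $\beta_{r+1}=a\beta_r$, where $a$ is an arrow and $\beta_0$ is the identity. In an equation $dm=\beta_{r+1}m'$, we have $\bar m=0$ if and only if $m=am''$ for some $m''$. By Lemma \ref{l:fibre}(ii) the equation is then equivalent to $dm''=\beta_rm'$. For $r>0$ this gives the second equality, and for $r=0$ it forces $\bar m'=0$. The claim yields the chain
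\[
0\subseteq(\beta_1^{-1})^+\subseteq(\beta_2^{-1})^+\subseteq\dots\subseteq B\subseteq Z\subseteq\dots\subseteq\gamma_2^+\subseteq\gamma_1^+=V_\nu ,
\]
and (i) follows.

Let $M$ have finite type. The ascending part of the chain reaches $B$ after finitely many steps. The descending part reaches $Z$, as we now check. For large $r$, the Artin--Rees lemma and $\rr^N\subseteq\m\Lambda$ show that $dm=\gamma_rm'$ implies $dm=dm_0$ with $m_0\in\m M^n(x)$. Then $m-m_0$ is a cycle with class $\bar m$. So there is a finite chain from $0$ to $V_\nu$ whose steps have the form $\ell^-\subset\ell^+$. For (ii), take the first term of this chain which meets the subset.
\end{proof}

\begin{definition}
A \emph{solution} along a walk is a family $w_i\in V_{\nu_i}$ with $(w_{i-1},w_i)\in\rho_{\ell_i}$ for each of its letters. For a ray $D$, let $D^+$ be the space of initial terms $w_0$ of solutions along $D$. Let $D^-\subseteq D^+$ be the space of initial terms of those solutions which are eventually zero. Order the rays leaving a given port lexicographically.
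\end{definition}

\begin{lemma}\label{l:rays}
Consider the rays leaving a fixed port of a node $\nu$.
\begin{enumerate}
\item If $D<D'$ then $D^+\subseteq D'^{\,-}$.
\item If $M$ has finite type, the pairs $D^-\subset D^+$ with $D^-\neq D^+$ are the successive steps of a finite filtration from $0$ to $V_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $D$ and $D'$ share exactly their first $r$ letters. If $(w_i)$ is a solution along $D$, then by Lemma \ref{l:letters}(i) the family $(w_0,\dots,w_r,0,0,\dots)$ is a solution along $D'$.

(ii) Since $V_\nu$ is finite-dimensional, by (i) it suffices to show that each non-zero $w\in V_\nu$ lies in some $D^+\setminus D^-$. We choose the letters of $D$ in turn, so that the set $A_r$ of last terms of solutions $(w,w_1,\dots,w_r)$ along $\ell_1\dots\ell_r$ is non-empty and does not contain $0$. Here $A_0=\{w\}$, and applying Lemma \ref{l:letters}(ii) to $A_r$ provides $\ell_{r+1}$. By construction $w\notin D^-$. The finite solutions starting at $w$ form an inverse sequence of non-empty finite-dimensional affine spaces. In such a sequence the images stabilise, so the inverse limit is non-empty. Hence $w\in D^+$.
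\end{proof}

\section{Refined functors and splitting.}\label{s:functors}

\begin{definition}
For a word $C$ let $S_C(M)$ be the space of solutions $(w_i)_{i\in\ZZ}$ along $C$. Let $S^{\leftarrow}$ and $S^{\rightarrow}$ be the subspaces of solutions which vanish for all $i\ll0$ and for all $i\gg0$, respectively. Define
\[
F_C(M)=S_C(M)/(S^{\leftarrow}+S^{\rightarrow}).
\]
If $C$ has period $p$, put $(Tw)_i=w_{i-p}$. In all cases these spaces are $k_C$-modules.
\end{definition}

\begin{lemma}\label{l:split}
Let $C$ be a word.
\begin{enumerate}
\item Let $E$ and $D$ be the two rays of $C$ from a position $i$. Then $w\mapsto w_i$ induces an isomorphism
\[
F_C(M)\simeq\frac{E^+\cap D^+}{(E^-\cap D^+)+(E^+\cap D^-)}.
\]
\item The quotient map $S_C(M)\to F_C(M)$ has a $k_C$-linear section.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may take $E$ to point to the left. A solution along $C$ is a pair of solutions along $E$ and $D$ with the same initial term. So evaluation at $i$ maps $S_C(M)$, $S^{\leftarrow}$ and $S^{\rightarrow}$ onto $E^+\cap D^+$, $E^-\cap D^+$ and $E^+\cap D^-$ respectively. A solution with $w_i=0$ is the sum of its left and right halves, each extended by zero. Hence the kernel of evaluation lies in $S^{\leftarrow}+S^{\rightarrow}$.

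(ii) This is clear if $k_C=k$, so let $C$ be periodic. For $w\in S^{\leftarrow}$, a Laurent series $\sum_{s\geq s_0}c_sT^s$ acts on $w$ by a sum which is finite at each position, and the result lies in $S^{\leftarrow}$. Thus $S^{\leftarrow}$ is a vector space over $k((T))$. Likewise $S^{\rightarrow}$ is a vector space over $k((T^{-1}))$. So $S^{\leftarrow}+S^{\rightarrow}$ is a divisible module over the principal ideal domain $k[T,T^{-1}]$. It is therefore injective, and so is a direct summand of $S_C(M)$.
\end{proof}

\begin{remark}\label{r:functor}
A chain map between minimal complexes induces maps on the spaces $V_\nu$ which respect all the relations. A null-homotopic map has image in the radical, and so induces zero. Hence $V_\nu$, $D^\pm$ and $F_C$ are additive functors on the full subcategory of minimal complexes in $\KProj$. For a main node $\nu$ the functor $V_\nu$ preserves arbitrary direct sums. So do its subfunctors $D^\pm$, as one sees by applying the inclusions and projections of a direct sum. By Lemma \ref{l:split}(i), $F_C$ preserves direct sums, and $F_C(M)$ is finite-dimensional when $M$ has finite type.
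\end{remark}

\section{Evaluation on string and band complexes.}\label{s:eval}

\begin{notation}
In \S\ref{s:eval} let $P=P(C,U)$, and let all spaces and relations be those of $P$. For a main node $\nu$ we have $V_\nu=\bigoplus b_i\otimes\bar U$, summed over the positions of $C$ at $\nu$. For $m\in P$ and any integer $j\in I_C$, let $m_j\in\Lambda e_{v_j}\otimes_RU$ be the coefficient of $b_j$. (If $C$ is periodic, use $j$ as the representative of its class.) This induces a projection $\pi_j\colon V_{\nu_j}\to\bar U$.

In $P(x)$ we have $d(b_i\otimes u)=\gamma b_j\otimes u$ if a direct letter $\gamma$ leads from the slot $(i,x)$ to position $j$, and $d(b_i\otimes u)=0$ otherwise. So the classes of the elements $b_i\otimes u$ form a solution along $C$, which continues uniquely into the whiskers. This defines a $k_C$-linear map $\tau\colon\bar U\to S_C(P)$.
\end{notation}

\begin{lemma}\label{l:eval}
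Fix a port of a main node $\nu$. For each position $i$ of $C$ at $\nu$, let $D_i$ be the ray of $C$ leaving $i$ by this port. Then for any ray $D$ leaving this port,
\[
D^+=\bigoplus_{D_i\leq D}b_i\otimes\bar U,\qquad D^-=\bigoplus_{D_i<D}b_i\otimes\bar U.
\]
\end{lemma}

\begin{proof}
The map $\tau$ shows that $b_i\otimes\bar U\subseteq D_i^+$. It suffices to prove that $\pi_i(D_i^-)=0$. For then Lemma \ref{l:rays}(i) shows that $D^+$ contains $b_i\otimes\bar U$ if $D_i\leq D$ and is killed by $\pi_i$ if $D_i>D$, and that $D^-$ contains $b_i\otimes\bar U$ if $D_i<D$ and is killed by $\pi_i$ if $D_i\geq D$.

Let $(j,y)$ be a slot and $\gamma\colon y\to x$ a path. Represent an element of the relation $\rho_\gamma$ ending at $\nu_j$ by $m,m'\in P$ with $dm-\gamma m'\in a_{\bar x}P$. We claim that
\begin{equation}\label{q:const}
\pi_j(\bar m')=\begin{cases}
\pi_h(\bar m)&\text{if the letter $\gamma$ leads in $C$ from position $h$ to $(j,y)$,}\\
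0&\text{if the letter of $C$ leaving $(j,y)$ is a stop.}
\end{cases}
\end{equation}
The coefficient $(dm)_j$ is a sum of terms $m_h\delta$, one for each direct letter $\delta$ of $C$ from a position $h=j\pm1$ to $j$. Take the coefficient of $b_j$ in $dm-\gamma m'$, project it to ${}_x\rr_y\otimes_RU$, and reduce modulo $\rr^{|\gamma|+1}\otimes_RU$. This kills $a_{\bar x}P$, and it kills any term $m_h\delta$ for which $\delta$ arrives at $(j,\bar y)$. What remains is $\gamma\otimes(\pi_h(\bar m)-\pi_j(\bar m'))=0$ in the first case, and $\gamma\otimes\pi_j(\bar m')=0$ in the second. Since $U$ is free, \eqref{q:lead} gives the claim.

Now take an eventually zero solution along $D_i$, and index its terms $w_j$ by positions of $C$. By the first case of \eqref{q:const}, $\pi_j(w_j)$ is constant as long as $j\in I_C$. If the ray never leaves $I_C$, this constant is $0$. Otherwise the ray has a stop at some position $j$, and $w_j\in o^-=B$. Then $\pi_j(w_j)=0$ by the second case. In either event $\pi_i(w_i)=0$.
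\end{proof}

\begin{corollary}\label{c:eval}
The map $\tau$ induces an isomorphism $\bar U\simeq F_C(P(C,U))$ of $k_C$-modules. If $C'$ is not equivalent to $C$, then $F_{C'}(P(C,U))=0$.
\end{corollary}

\begin{proof}
Let $C'$ be any word, and let $(E,D)$ be its pair of rays at a position in $I_{C'}$. By Lemmas \ref{l:split}(i) and \ref{l:eval}, evaluation identifies $F_{C'}(P)$ with the sum of the $b_i\otimes\bar U$ for which $(E_i,D_i)=(E,D)$. Now apply Lemma \ref{l:pairs}.
\end{proof}

\section{Lifting to morphisms of complexes.}\label{s:lift}

\begin{lemma}\label{l:lift}
Let $M$ be a minimal complex, $U$ a coefficient module for $C$, and $\sigma\colon U\to S_C(M)$ an $R_C$-linear map. Then there is a chain map $f\colon P(C,U)\to M$ such that $f(b_i\otimes u)$ has class $\sigma(u)_i$ for all $i\in I_C$ and $u\in U$.
\end{lemma}

\begin{proof}
For each slot we choose an $R$-linear lift $f_{i,x}\colon U\to M^{n_i}(x)$ of $u\mapsto\sigma(u)_i$, working one edge at a time.

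Suppose a direct letter $\gamma$ leads from $(i,x)$ to $(j,y)$. The $R$-module of pairs $(m,m')$ with $dm=\gamma m'$ surjects onto $\rho_\gamma$. As $U$ is free, we can choose $f_{i,x}$ and $f_{j,y}$ with $df_{i,x}=\gamma f_{j,y}$. Then $df_{j,y}=0$ by \eqref{q:cycle}. If a stop leaves $(i,x)$, then $\sigma(U)_i\subseteq Z$, so we can choose $f_{i,x}$ with $df_{i,x}=0$. If $C$ has period $p$, make these choices for $\ell_1,\dots,\ell_p$, and extend them by $f_{i-p,x}(u)=f_{i,x}(Tu)$. The extended maps are still lifts, since $\sigma$ commutes with $T$.

By Lemma \ref{l:fibre}(i), $f_{i,x}$ and $f_{i,\bar x}$ glue to a unique map $f_i\colon U\to e_{v_i}M^{n_i}$. In the periodic case $f_{i-p}(u)=f_i(Tu)$. So $f(\lambda b_i\otimes u)=\lambda f_i(u)$ is well defined. The equation $df(b_i\otimes u)=f(db_i\otimes u)$ holds in $M(x)$ for both sides $x$ of $v_i$, by our choices and Lemma \ref{l:fibre}(ii). By Lemma \ref{l:fibre}(i) it holds in $M$.
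\end{proof}

In finite rank the next lemma is immediate from Nakayama's lemma and Lemma \ref{l:lift}. Its proof is written to cover infinite rank, where a map that is bijective modulo the radical need not be bijective.

\begin{lemma}\label{l:coeff}
Let $C$ be a word.
\begin{enumerate}
\item Every $k_C$-module is isomorphic to $\bar U$ for some coefficient module $U$.
\item If $\bar U\simeq\bar U'$ as $k_C$-modules, then $P(C,U)\simeq P(C,U')$ as complexes.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show by Gaussian elimination that, for a free $R$-module $U$, any basis $(w_s)$ of $\bar U$ lifts to a basis of $U$. Well-order $(w_s)$ and a basis $(u_r)$ of $U$. The \emph{leading index} of a non-zero vector in $\bar U$ is the largest $r$ for which $\bar u_r$ occurs in it. Choose $w'_s\in w_s+\operatorname{span}(w_{s'}\mid s'<s)$ with least possible leading index. The $w'_s$ form a basis. Their leading indices are distinct, by minimality, and hence exhaust the indices $r$. So we pass from $(\bar u_r)$ to $(w'_s)$, and from $(w'_s)$ to $(w_s)$, by column-finite matrices which are triangular for a well-ordering and have non-zero diagonal entries. Lift their entries to $R$, lifting $0$ to $0$. The lifted matrices are invertible by transfinite induction.

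Hence, for free $R$-modules $U$ and $U'$, any $k$-linear isomorphism $\bar U\to\bar U'$ lifts to an $R$-linear isomorphism $\varphi\colon U\to U'$. Lifting the action of $T$ gives (i).

For (ii) we may assume that $C$ has period $p$. Let $\varphi$ lift the given isomorphism. Apply Lemma \ref{l:lift} with $M=P(C,U')$ and $\sigma(u)=\tau(\overline{\varphi(u)})$. For the slots on $\ell_1,\dots,\ell_p$ we may take $f_{i,x}(u)$ to be the image of $b_i\otimes\varphi(u)$ in $M(x)$. The resulting map $f$ is bijective modulo $\rr$. For these slots and $\lambda\in\rr_x$ we have $f(\lambda b_i\otimes u)=\lambda b_i\otimes\varphi(u)$, because $\lambda a_{\bar x}=0$. By Lemma \ref{l:radical}, $f$ maps $\rr P(C,U)$ bijectively onto $\rr M$. So $f$ is an isomorphism.
\end{proof}

\section{Proofs of the main theorems.}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:1}(i)]
By Lemma \ref{l:minimal} we may take the object to be a minimal complex $M$ of finite type. Let $C$ run through representatives of the equivalence classes of words. Decompose the finite-dimensional $k_C$-module $F_C(M)$ into indecomposables, and lift each of them by Lemma \ref{l:coeff}(i). This gives a coefficient module $U_C$ with $\bar U_C=F_C(M)$, such that $P(C,U_C)$ is a direct sum of string or band complexes. Choose a section $\sigma_C\colon\bar U_C\to S_C(M)$ by Lemma \ref{l:split}(ii). Lemma \ref{l:lift} then gives a chain map
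\[
f\colon\bigoplus_CP(C,U_C)\longrightarrow M.
\]

Fix a main node $\nu$. By Lemma \ref{l:pairs}, the summands $b_i\otimes\bar U_C$ of the space at $\nu$ for the domain of $f$ are indexed by the pairs $(E,D)$ of rays leaving the two ports. By Lemma \ref{l:split}(i), $f$ maps the summand of $(E,D)$ isomorphically onto a complement $W_{E,D}$ of $(E^-\cap D^+)+(E^+\cap D^-)$ in $E^+\cap D^+$. The modular law gives
\[
E^-+(E^+\cap D^+)=\bigl(E^-+(E^+\cap D^-)\bigr)\oplus W_{E,D}.
\]
Fix $E$ and let $D$ run through the filtration of Lemma \ref{l:rays}(ii). We obtain $E^+=E^-\oplus\bigoplus_DW_{E,D}$. Letting $E$ run through the filtration at the other port gives $V_\nu=\bigoplus_{E,D}W_{E,D}$.

Thus $f$ is bijective modulo $\rr$. In particular each term of its domain has only finitely many summands $\Lambda e_v$. So $f$ is an isomorphism by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}(ii)]
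Let $P=P(C,U)$ with $\bar U$ indecomposable. By Corollary \ref{c:eval}, $F_C(P)\simeq\bar U$, so $P$ is non-zero in $\KProj$. Let $\varepsilon$ be a chain endomorphism of $P$ with $\varepsilon^2$ homotopic to $\varepsilon$. Then $F_C(\varepsilon)$ is $0$ or $1$. Replacing $\varepsilon$ by $1-\varepsilon$ if necessary, assume $F_C(\varepsilon)=0$. It suffices to show that $\varepsilon$ is null-homotopic.

We first show $\varepsilon P\subseteq\rr P$. Fix a main node $\nu$. By Lemma \ref{l:pairs}, the lexicographic order on the pairs $(E_i,D_i)$ totally orders the positions of $C$ at $\nu$. By Lemma \ref{l:split}(i), $\varepsilon$ maps $b_i\otimes\bar U$ into $(E_i^-\cap D_i^+)+(E_i^+\cap D_i^-)$. By Lemma \ref{l:eval} this space involves only positions smaller than $i$. Each vector in $V_\nu$ involves finitely many positions, so $\varepsilon$ fixes no non-zero vector. As $\varepsilon$ is idempotent on $V_\nu$, it vanishes there, as required.

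Next we show that the restriction of $\varepsilon$ to $\rr P$ is null-homotopic. Let $X$ and $X'$ be summands in the decomposition of $\rr P$ from Lemma \ref{l:radical}, and let $g\colon X\to X'$ be the corresponding component of $\varepsilon$. Homotopies of $P$ restrict to $\rr P$, and $\varepsilon$ is homotopic to all its positive powers. Hence, for every $s$, the map $g$ is homotopic to a map with image in $\m^sX'$. Evaluation at a finite generating set of $X$, of size $q$ say, embeds the chain maps $X\to X'$ in the finitely generated $R$-module $X'^{\oplus q}$. If $H$ is the submodule of null-homotopic maps, then $g\in\bigcap_s(H+\m^sX'^{\oplus q})=H$ by Krull's theorem. For each $X$ only finitely many components $g$ are non-zero, so their homotopies may be added. Thus $\varepsilon|_{\rr P}=dh+hd$ for some $h\colon\rr P\to\rr P$.

Since $\varepsilon P\subseteq\rr P$, we get $\varepsilon^2=d(h\varepsilon)+(h\varepsilon)d$ on $P$. So $\varepsilon^2$, and hence $\varepsilon$, is null-homotopic.
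\end{proof}

\begin{remark}\label{r:sharp}
Conversely, suppose $\bar U$ is a direct sum of two non-zero $k_C$-modules. By Lemma \ref{l:coeff} we have $P(C,U)\simeq P(C,U_1)\oplus P(C,U_2)$ with $U_1,U_2\neq0$. Both summands are non-zero in $\KProj$ by Corollary \ref{c:eval}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:2}]
Either condition gives an isomorphism, by \eqref{q:reindex} and Lemma \ref{l:coeff}(ii). Conversely, suppose the complexes are isomorphic. Applying $F_C$ and Corollary \ref{c:eval} shows that $C'$ is equivalent to $C$. By \eqref{q:reindex}, $P(C',U')$ is then isomorphic to $P(C,U')$ if $C'=C[t]$, and to $P(C,\iota U')$ if $C'=C^{-1}[t]$. Applying $F_C$ once more gives $\bar U\simeq\bar U'$ or $\bar U\simeq\iota\bar U'$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Take the object to be a minimal complex $M$ of finite type. By \eqref{q:reindex} we may assume that all summands in both decompositions use fixed representatives $C$ of the equivalence classes of words. By Remark \ref{r:functor} and Corollary \ref{c:eval}, in either decomposition the modules $\bar U$ of the summands $P(C,U)$ form a decomposition of the finite-dimensional $k_C$-module $F_C(M)$ into indecomposables. The Krull--Schmidt theorem for modules of finite length matches these two lists up to isomorphism. By Lemma \ref{l:coeff}(ii) the matched complexes are isomorphic.
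\end{proof}

\end{document}
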